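# Optimizing Non-Smooth Convex Losses in One Pass with User-Level Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a user-level differentially private algorithm for stochastic convex optimization that evaluates at most one subgradient per sample and has optimal excess risk up to logarithmic factors. The losses need only be convex and Lipschitz. For $n$ users with $m$ samples each, this lowers the number of subgradient evaluations from the $n^{11/8}m^{5/4}$ of Lowy, Liu and Asi (NeurIPS 2024) to $nm$. The algorithm feeds sums of subgradients, reweighted in the manner of Sealfon and Ullman (2019), to a momentum method that tolerates the noise needed for privacy.

## 1 Introduction

When a model is trained on personal data, one person usually supplies many examples. *User-level differential privacy* protects all of them at once. The statistical cost of this guarantee in convex learning is now well understood, but its computational cost is not.

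We study the basic problem in this area, *stochastic convex optimization*. Each of $n$ users holds $m$ independent samples from a distribution $P$. Given a convex $L$-Lipschitz loss $f(\cdot,z)$ and a convex set $\mathcal X\subseteq\mathbb R^d$ of diameter $D$, we want a point of $\mathcal X$ that nearly minimizes $F(x)=\mathbb E_{z\sim P}f(x,z)$. Cost is measured in subgradient evaluations, and an algorithm that makes $nm$ of them is said to run in linear time.

Asi and Liu [AL24] gave a polynomial-time algorithm with optimal risk and asked whether linear time is possible for smooth losses. Lowy, Liu and Asi [LLA24] gave faster algorithms, but all of their optimal ones are superlinear, and the gap is largest for non-smooth losses such as the hinge loss. We close this gap by giving a linear-time algorithm with near-optimal risk that makes no use of smoothness.

### 1.1 Background: User-Private Algorithms for Convex Optimization

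Write $F^*=\min_{\mathcal X}F$. Without privacy, one pass of stochastic subgradient descent has excess risk $O(LD/\sqrt{nm})$. The simplest private approach treats each user as one record. It adds a term of order $LD\sqrt d/(\varepsilon n)$, which does not improve as users collect more data.

Levy et al. [LSA+21] observed that one can do better, because the average subgradient of a typical user lies within about $L/\sqrt m$ of its mean. They also proved that $(\varepsilon,\delta)$-private algorithms with small $\delta$ have worst-case excess risk at least of order

$$
\underbrace{\frac{LD}{\sqrt{nm}}}_{\text{sampling error}}+\underbrace{\frac{LD\sqrt d}{\varepsilon n\sqrt m}}_{\text{cost of privacy}}\tag{1}
$$

whenever this quantity is below the trivial bound $LD$. Bassily and Sun [BS23] attained (1) for smooth losses in a restricted range of parameters. Ghazi et al. [GKK+23] handled non-smooth losses in super-polynomial time, and Lowy [Low26] recently found the optimal rates for heavy-tailed gradients.

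For non-smooth losses, with $\varepsilon=1$ and $d=n$, the algorithm of [AL24] attains (1) with about $(nm)^3$ evaluations, and that of [LLA24] with about $n^{11/8}m^{5/4}$. For smooth losses, [LLA24] needs about $(nm)^{9/8}+n^{1/4}m^{5/4}$.

The known linear-time algorithms with the $1/\sqrt m$ improvement all require smoothness. Those of [BS23, LLA24] have privacy cost $LD\sqrt d/(\varepsilon\sqrt{nm})$, which exceeds the one in (1) by a factor of $\sqrt n$. That of Ghazi, Kumar, Liu and Manurangsi [GKLM25] works in $\ell_\infty$ geometry and requires diagonally dominant Hessians.

### 1.2 Our Results

Our main result attains (1) in one pass over the samples.

**Theorem 1.1 (Convex Lipschitz Losses, Informal).** *Let $\varepsilon\le1$ and $n\gtrsim\log(nm)\log(nm/\delta)/\varepsilon$. There is an $(\varepsilon,\delta)$-user-level private algorithm $\mathcal A$ that evaluates at most one subgradient per sample and, for every convex $L$-Lipschitz loss on $\mathbb R^d$, satisfies*

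$$
\mathbb E\,F(\mathcal A(Z))-F^*=\underbrace{\tilde O\left(\frac{LD}{\sqrt{nm}}\right)}_{\text{sampling error}}+\underbrace{\tilde O\left(\frac{LD\sqrt{d\log(1/\delta)}}{\varepsilon n\sqrt m}\right)}_{\text{cost of privacy}}.
$$

The notation $\tilde O$ hides at most $\log^3(nm)$. The rest of the computation consists of $O(nm)$ projections onto $\mathcal X$ and $O(nmd\log(nm))$ arithmetic operations. When the sampling error dominates, $\tilde\Omega(nm)$ evaluations are necessary even without privacy [NY83].

The algorithm queries points outside $\mathcal X$, which is why we ask for the loss to be Lipschitz on $\mathbb R^d$. Earlier non-smooth algorithms based on randomized smoothing need this only near $\mathcal X$. The condition holds for the hinge, absolute, quantile and logistic losses with bounded features.

Changing only the step size gives the corresponding rate under strong convexity.

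**Theorem 1.2 (Strongly Convex Risk, Informal).** *If $F$ is also $\mu$-strongly convex on $\mathcal X$, the same algorithm achieves excess risk*

$$
\tilde O\left(\frac{L^2}{\mu}\left(\frac1{nm}+\frac{d\log(1/\delta)}{\varepsilon^2n^2m}\right)\right).
$$

The first ingredient comes from the node-private edge-density estimator of Sealfon and Ullman [SU19]. They give atypical vertices fractional weight and fill in the missing weight with the average. They count atypical vertices using a threshold that widens with the count, so that the count itself is stable. We apply this construction to the sums of subgradients contributed by the users, which makes the noise proportional to $\sqrt m$ rather than $m$.

We change it in two ways. The reweighting is repeated with a shrinking radius, as in iterated clipping [BDKU20, KHJ21]; see also the user-level Huber estimator of [ZLS+24]. And smooth sensitivity is replaced by a sparse-vector test, a tool used for this problem in [AL24].

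The second ingredient is an optimizer that sees only noisy sums of subgradients over dyadic time intervals [DNPR10, CSS11]. Its query points are then private, so once we condition on them one user cannot affect the subgradients of another. Using such sums as the *position* of the iterate, as in [KMS+21], gives a suboptimal rate. We use them as its *velocity*. The result is a Hamiltonian system with logarithmically many momenta, in which adding privacy noise amounts to resampling a momentum. Because the dynamics preserve volume, all the resampling together adds very little energy.

Momentum resampling comes from Hybrid Monte Carlo [DKPR87] and is used for optimization in [FW25]. The volume argument is in the style of Jarzynski [Jar97]. The exponential step lengths that remove the need for smoothness are due to Zhang and Cutkosky [ZC24].

We cannot simply use an existing optimizer here. Even for $m=1$, the linear-time methods of [FKT20] need smoothness, and the non-smooth methods of [KLL21, CJJ+23] are superlinear in general. Menart and Nikolov [MN25] prove superlinear lower bounds in a restricted oracle model that privatizes each minibatch separately. Our optimizer keeps raw subgradients from different query points and combines them in later messages.

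## 2 Preliminaries

Norms are Euclidean and logarithms are natural. For a random vector $X$ we write $\|X\|_{L^2}=(\mathbb E\|X\|^2)^{1/2}$.

The set $\mathcal X$ is closed and convex with diameter at most $D$. We write $\Pi$ for the projection onto it and $x^*$ for a minimizer of $F$ on it. Each $f(\cdot,z)$ is convex and $L$-Lipschitz on $\mathbb R^d$, and $F$ is finite. The oracle returns a subgradient $\partial f(x,z)$ that is a measurable function of $(x,z)$. Thus $\|\partial f(x,z)\|\le L$, and $\mathbb E_z\,\partial f(x,z)$ is a subgradient of $F$ at $x$.

A dataset $Z=(Z_1,\dots,Z_n)$ lists the $m$ samples of each user. Two datasets are *adjacent* if they differ in the samples of one user.

**Definition 2.1 (Differential Privacy [DMNS06]).** An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-user-level private* if for all adjacent $Z,Z'$ and all events $\mathcal O$,

$$
\Pr[\mathcal A(Z)\in\mathcal O]\le e^\varepsilon\Pr[\mathcal A(Z')\in\mathcal O]+\delta .
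$$

Privacy must hold for all datasets. Accuracy is required only when the $nm$ samples are drawn independently from $P$.

Suppose an algorithm runs in phases on fixed disjoint groups of users, and each phase is $(\varepsilon,\delta)$-private for every outcome of the earlier ones. Then the whole algorithm is $(\varepsilon,\delta)$-private, since a changed user enters only one phase.

**Noisy Thresholds and Concentration.** We write $\mathrm{Lap}(b)$ for the distribution with density proportional to $e^{-|x|/b}$.

**Lemma 2.2 (Sparse Vector [DR14, Theorem 3.23]).** *Let $\nu\sim\mathrm{Lap}(4/\varepsilon)$ and $\nu_1,\dots,\nu_r\sim\mathrm{Lap}(8/\varepsilon)$ be independent. Given reals $\kappa_1,\dots,\kappa_r$ and a threshold $a$, report the first $i$ with $\kappa_i+\nu_i\ge a+\nu$, or report that there is none. Changing every $\kappa_i$ by at most $1$ changes the probability of each outcome by a factor of at most $e^{\varepsilon/2}$.*

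**Lemma 2.3 (Concentration of Sums).** *If $X_1,\dots,X_h$ are independent vectors of norm at most $L$ and $\Lambda\ge1$, then*

$$
\Pr\Big[\big\|\textstyle\sum_j(X_j-\mathbb EX_j)\big\|>3L\sqrt{h\Lambda}\Big]\le e^{-\Lambda}.
$$

*Proof.* The norm has mean at most $L\sqrt h$, and it changes by at most $2L$ when one $X_j$ changes. By McDiarmid's inequality [McD89], it exceeds its mean by $L\sqrt{2h\Lambda}$ with probability at most $e^{-\Lambda}$. ∎

## 3 An Estimator for Concentrated Sums

This section gives a deterministic estimator for a sum of $N$ vectors. It is exact when the vectors are concentrated, and it comes with a stable index that certifies low sensitivity.

### 3.1 The Estimator

The input vectors have norm at most $H$. We expect them to lie within distance $R$ of their mean, where $R$ may be much smaller than $H$. The integer $K\ge1$ is the number of exceptions that we will tolerate.

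> **Algorithm 1: Estimating a concentrated sum.**
>
> **Input:** Vectors $S_1,\dots,S_N$ of norm at most $H$, and parameters $R,K$.
>
> **Output:** An estimate $\hat S$ and an index $k$.
>
> 1. Let $q\ge0$ be the smallest integer with $2^q\cdot8R\ge2H$. Set $\rho_j=2^{q-j}\cdot8R$ and $c_0=0$.
> 2. For $j=0,\dots,q$, set
> $$\mathsf{wt}_j(i)=\min\Big\{1,\frac{\rho_j}{\|S_i-c_j\|}\Big\},\qquad \mathsf{val}_j(i)=\mathsf{wt}_j(i)\,S_i+(1-\mathsf{wt}_j(i))\,c_j,$$
> and $c_{j+1}=\frac1N\sum_i\mathsf{val}_j(i)$.
> 3. Let $c=c_{q+1}$. Let $k\ge0$ be the smallest integer such that at most $k$ vectors are farther than $R(1+k/K)$ from $c$.
> 4. Return $\hat S=Nc$ and $k$.

The weight is $1$ when $S_i=c_j$. Let $\Pi_j$ be the projection onto the ball of radius $\rho_j$ about the origin. Then

$$
\mathsf{val}_j(i)=c_j+\Pi_j(S_i-c_j)=S_i-(\mathrm{Id}-\Pi_j)(S_i-c_j).
$$

Hence $\mathsf{val}_j(i)$ is within $\rho_j$ of $c_j$. It is also a $1$-Lipschitz function of $c_j$, because $\mathrm{Id}-\Pi_j$ is nonexpansive. Every $c_j$ has norm at most $H$, being a convex combination of $0$ and the inputs.

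### 3.2 Analysis of the Sensitivity

We first show that a large cluster is never reweighted.

**Lemma 3.1.** *Let $N\ge24K$. Suppose that $\|o\|\le H$ and that all but at most $K+1$ of the vectors lie within $2R$ of $o$. Then every vector within $2R$ of $o$ has weight $1$ in every iteration.*

*Proof.* We show by induction that $\|c_j-o\|\le\rho_j/2$ for $j\le q$. This holds for $j=0$ because $\rho_0\ge2H$.

Suppose it holds for $j$. A vector within $2R$ of $o$ is within $2R+\rho_j/2\le\rho_j$ of $c_j$, so it has weight $1$. Every other value is within $3\rho_j/2$ of $o$. If $j<q$, then $\rho_j\ge16R$. Since $(K+1)/N\le1/12$,

$$
\|c_{j+1}-o\|\le2R+\frac1{12}\cdot\frac{3\rho_j}2\le\frac{\rho_j}4=\frac{\rho_{j+1}}2 .\qquad∎
$$

**Theorem 3.2.** *Let $N\ge24K$.*

1. *If every $S_i$ is within $R$ of their mean, then $\hat S=\sum_iS_i$ and $k=0$.*
2. *Suppose two inputs differ in one vector, and let their outputs be $(\hat S,k)$ and $(\hat S',k')$. If $k\le K$, then $\|\hat S-\hat S'\|\le24R$ and $k'\le k+1$.*
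3. *Changing one vector changes $\min\{k,K+1\}$ by at most $1$.*

*Proof.* For part 1, apply Lemma 3.1 with $o$ equal to the mean. All weights are $1$, so $c$ is the mean and $k=0$.

For part 2, let $i^*$ be the changed index and let $\mathsf{Far}=\{i:\|S_i-c\|>2R\}$. Since $k\le K$, we have $|\mathsf{Far}|\le K$. Lemma 3.1 therefore applies to both inputs with $o=c$.

Put $e_j=\|c_j-c'_j\|$ and compare the values in iteration $j$:

- For $i\notin\mathsf{Far}\cup\{i^*\}$, both values equal $S_i$.
- For $i\in\mathsf{Far}\setminus\{i^*\}$, they differ by at most $e_j$.
- For $i=i^*$, they differ by at most $e_j+2\rho_j$.

It follows that

$$
e_{j+1}\le\frac{2\rho_j+(K+1)e_j}N\le\frac{2\rho_j}N+\frac{e_j}{12}.
$$

Since $e_0=0$ and the radius halves in each iteration, induction gives $e_{j+1}\le3\rho_j/N$. At $j=q$ this says that $\|c-c'\|\le24R/N\le R/K$, which proves the bound on $\hat S$.

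Any unchanged vector within $R(1+k/K)$ of $c$ is therefore within $R(1+(k+1)/K)$ of $c'$. At most $k+1$ vectors of the second input lie farther away, so $k'\le k+1$.

For part 3, the inequality $\min\{k',K+1\}\le\min\{k,K+1\}+1$ follows from part 2 if $k\le K$ and is trivial otherwise. Exchanging the two inputs gives the other direction. ∎

## 4 An Optimizer for Noisy Sums

In this section we set the users aside. We analyze an optimizer that receives $T=2^J$ independent samples from $P$, where $J\ge3$, and sees their subgradients only through noisy sums.

### 4.1 The Optimizer

We enforce the constraint with a penalty. Let

$$
U(x)=F(x)-F^*+2L\,\|x-\Pi(x)\|.
$$

This function is convex and $3L$-Lipschitz. It satisfies $U(x^*)=0$ and $U(x)\ge F(\Pi(x))-F^*\ge0$. Let $e(x)$ be the unit vector in the direction of $x-\Pi(x)$, with $e(x)=0$ on $\mathcal X$. Then $\partial f(x,z)+2L\,e(x)$ has norm at most $3L$, and its mean over $z$ is a subgradient of $U$ at $x$.

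For $0\le\ell\le J$, a *block of level $\ell$* is an interval $\{a2^\ell,\dots,(a+1)2^\ell-1\}\subseteq\{0,\dots,T-1\}$ with $a$ an integer. Let $B_\ell(t)$ be the block of level $\ell$ that contains $t$. A block of level $\ell<J$ is *left* or *right* according to which half of its parent it forms. For a right block $B$, let $B^-$ be the other half. Finally, put

$$
b_\ell=2-\frac{\ell+1}J,\qquad A=\sqrt{L^2T+J^2\sigma^2d}.
$$

> **Algorithm 2: Optimizing with noisy sums.**
>
> **Input:** A point $y\in\mathcal X$, samples $z_0,\dots,z_{T-1}$, and parameters $\eta,\sigma>0$.
>
> **Output:** A point $y^+\in\mathcal X$.
>
> 1. Draw $x_0\sim\mathcal N\big(y,(\eta^2A^2/d)I\big)$.
> 2. For $t=0,\dots,T-1$:
>    - For each block $B$ that begins at $t$, in increasing order of its level $\ell$, draw $\zeta_B\sim\mathcal N(0,I)$ and set
>    $$Y_B=\begin{cases}\sqrt J\,\sigma\zeta_B&\text{if }\ell=J,\\ \sigma\zeta_B&\text{if $B$ is left},\\ \sigma\zeta_B-b_\ell\,G(B^-)&\text{if $B$ is right},\end{cases}\qquad\text{where }G(B^-)=\sum_{s\in B^-}g_s .$$
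>    - Set $v_t=\eta\sum_{\ell=0}^JY_{B_\ell(t)}$. Draw $\tau_t\sim\mathrm{Exp}(1)$ and set $x_{t+1}=x_t+\tau_tv_t$.
>    - Set $\gamma_t=\partial f(x_{t+1},z_t)$ and $g_t=\gamma_t+2L\,e(x_{t+1})$.
> 3. Return $y^+=\Pi\big(\frac1T\sum_{t=0}^{T-1}x_t\big)$.

### 4.2 Analysis using Conservation of Volume

We begin by rewriting the algorithm in terms of momenta. Define

$$
w_J=\eta,\qquad w_\ell=\eta/J\quad(\ell<J),\qquad\theta=\eta J\sigma^2,
$$

so that $\sum_\ell w_\ell=2\eta$. For a block $B$ of level $\ell$, let $w_B=w_\ell$ and $\xi_B=\sqrt{\theta/w_B}\,\zeta_B$. The *momentum of $B$* at time $t\in\{0,\dots,T\}$ is

$$
p_B(t)=\xi_B-\sum_{s\in B,\ s<t}g_s .
$$

At a time $t<T$, the $J+1$ blocks containing $t$ are *live*, and the blocks that ended before $t$ are *retired*. At time $T$ we use the same live and retired blocks as at time $T-1$.

**Lemma 4.1.** *For $t<T$, we have $v_t=\sum_{B\text{ live}}w_B\,p_B(t)$.*

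*Proof.* The vector $w_B\xi_B=\sqrt{\theta w_B}\,\zeta_B$ is $\eta$ times the noise in $Y_B$, so the noise terms agree.

The set $\{s\in B_j(t):s<t\}$ is the disjoint union of the blocks $B_\ell(t)^-$ over those $\ell<j$ for which $B_\ell(t)$ is right. Each such sum $G(B_\ell(t)^-)$ therefore appears on the right-hand side with coefficient $-\sum_{j>\ell}w_j=-\eta b_\ell$, as it does in $v_t$. ∎

A step of the algorithm thus has three parts:

- A *drift* moves $x$ along a linear combination of the live momenta.
- A *kick* subtracts $g_t$ from each live momentum.
- A *refresh* retires the blocks that have ended and replaces them with new ones.

We track three energies, with the sums taken over the blocks that are live or retired at time $t$:

$$
\mathsf{Kin}_t=\frac12\sum_{B\text{ live}}w_B\|p_B(t)\|^2,\qquad
\mathsf{Out}_t=\frac12\sum_{B\text{ retired}}w_B\|p_B(t)\|^2,\qquad
\mathsf{In}_t=\frac12\sum_{B\text{ live or retired}}w_B\|\xi_B\|^2 .
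$$

Since $\|g_t\|\le3L$, all of these have finite expectation. The next lemma says that energy is nearly conserved.

**Lemma 4.2.** *For $0\le t\le T$,*

$$
\mathbb E\big[U(x_t)+\mathsf{Kin}_t+\mathsf{Out}_t-\mathsf{In}_t\big]\le\mathbb E\,U(x_0)+9\eta L^2T .
$$

*Proof.* The quantity $\mathsf{Kin}+\mathsf{Out}-\mathsf{In}$ is zero at time $0$, and a refresh does not change it. By Lemma 4.1, the kick in step $s$ changes it by

$$
-\langle g_s,v_s\rangle+\eta\|g_s\|^2\le-\langle g_s,v_s\rangle+9\eta L^2 .
$$

For the drift, condition on everything before $\tau_s$ is drawn. The function $\phi(\tau)=U(x_s+\tau v_s)$ is convex and Lipschitz, so integration by parts gives

$$
\mathbb E\,\phi(\tau_s)-\phi(0)=\int_0^\infty\phi'(\tau)e^{-\tau}\,d\tau .
$$

Wherever $\phi$ is differentiable, $\phi'(\tau)=\langle u,v_s\rangle$ for every subgradient $u$ of $U$ at $x_s+\tau v_s$. The sample $z_s$ is fresh, so the mean of $g_s$ given $\tau_s$ is such a subgradient. Hence

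$$
\mathbb E[U(x_{s+1})-U(x_s)]=\mathbb E\langle g_s,v_s\rangle .
$$

The two inner products cancel, and summing over $s<t$ proves the lemma. ∎

The expectation of $\mathsf{In}_t$ grows linearly with $t$. The main step of the analysis shows that the retired momenta carry nearly all of this energy away.

**Lemma 4.3.** *For $0\le t\le T$, we have $\mathbb E\big[\mathsf{In}_t-\mathsf{Out}_t-\frac12\mathsf{Kin}_t\big]\le3J\theta d$.*

*Proof.* Let $r=\eta A/\sqrt d$ and $\rho=12T^{3/2}r$. We first bound the distance travelled.

The noise part of $v_s$ has covariance $2\eta\theta I$, so its $L^2$ norm is at most $\sqrt2\,\eta A$. The rest of $v_s$ has norm at most $2\eta\cdot3LT\le6\eta A\sqrt T$. Since $\tau_s$ is independent of $v_s$ and $\mathbb E\tau_s^2=2$,

$$
\|x_t-y\|_{L^2}\le\eta A\big(1+2T+6\sqrt2\,T^{3/2}\big)\le\rho\sqrt d .\tag{2}
$$

Now fix all the samples $z_s$ and step lengths $\tau_s$. Consider the map

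$$
\Psi:\big(x_0,(\xi_B)_B\big)\mapsto\big(x_t,(p_B(t))_B\big),
$$

where $B$ ranges over the blocks that are live or retired at time $t$. It is a composition of drifts and kicks. A drift adds to the position a function of the momenta. A kick adds to some of the momenta a measurable function of the position. Each is a bijection that preserves Lebesgue measure, by Fubini's theorem, so $\Psi$ is one as well.

The input $X$ of $\Psi$ has a product density $\varphi$, with factors $\mathcal N(y,r^2I)$ and $\mathcal N(0,(\theta/w_B)I)$. Let $\psi$ be the product density with the following factors:

- $\mathcal N(y,\rho^2I)$ for the position;
- $\mathcal N(0,(\theta/w_B)I)$ for each retired block;
- $\mathcal N(0,(2\theta/w_B)I)$ for each live block.

Since $\Psi$ preserves measure, $\mathbb E[\psi(\Psi(X))/\varphi(X)]=1$. By Jensen's inequality, the logarithm of this ratio has expectation at most $0$, and this remains true after averaging over the samples and step lengths. The logarithm equals

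$$
\frac{\mathsf{In}_t-\mathsf{Out}_t-\frac12\mathsf{Kin}_t}{\theta}+\frac{\|x_0-y\|^2}{2r^2}-\frac{\|x_t-y\|^2}{2\rho^2}-d\log\frac\rho r-\frac{(J+1)d\log2}{2}.
$$

The second term has expectation $d/2$, and by (2) the third has expectation at least $-d/2$. Therefore

$$
\mathbb E\big[\mathsf{In}_t-\mathsf{Out}_t-\tfrac12\mathsf{Kin}_t\big]\le\theta d\Big(\log12+\frac{3J\log2}2+\frac{(J+1)\log2}2\Big)\le3J\theta d .\qquad∎
$$

So far we know that the energy does not grow by much. We now use convexity to show that a constant fraction of it is kinetic on average, so that averaging the positions makes progress.

**Theorem 4.4.** *For every $y\in\mathcal X$, Algorithm 2 satisfies*

$$
\mathbb E\,F(y^+)-F^*\le\Big(1-\frac1{514}\Big)\big(F(y)-F^*\big)+13\eta A^2+\frac{\|y-x^*\|^2}{8\eta T^2}.
$$

*Proof.* Let $u_t=\mathbb E\,U(x_t)$ and $W=F(y)-F^*+12\eta A^2$. We have

$$
u_0\le U(y)+3L\eta A\le U(y)+3\eta A^2\qquad\text{and}\qquad9\eta L^2T+3J\theta d\le9\eta A^2 .
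$$

Adding Lemmas 4.2 and 4.3 therefore gives

$$
u_t+\tfrac12\mathbb E\,\mathsf{Kin}_t\le W\qquad(0\le t\le T).\tag{3}
$$

Let $p_t$ be the momentum at time $t$ of the single block of level $J$. This block is always live, and $g_t=p_t-p_{t+1}$. We have $\|p_t\|^2\le2\,\mathsf{Kin}_t/\eta$. By Lemma 4.1 and Cauchy–Schwarz, $\|v_t\|^2\le4\eta\,\mathsf{Kin}_t$. Combining these with (3) and $u_t\ge0$ yields

$$
\|p_t-p_T\|_{L^2}\le4\sqrt{W/\eta},\qquad\|\tau_tv_t\|_{L^2}\le4\sqrt{\eta(W-u_t)} .\tag{4}
$$

By convexity, $u_{t+1}\le\mathbb E\langle g_t,x_{t+1}-x^*\rangle$. Summation by parts gives

$$
\sum_{t=0}^{T-1}\langle g_t,x_{t+1}-x^*\rangle=\langle p_0-p_T,\,x_0-x^*\rangle+\sum_{t=0}^{T-1}\langle p_t-p_T,\,\tau_tv_t\rangle .
$$

We bound the right-hand side using (4), Cauchy–Schwarz and the AM–GM inequality:

$$
\mathbb E\langle p_t-p_T,\tau_tv_t\rangle\le16\sqrt{W(W-u_t)}\le\frac W4+256(W-u_t),
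$$

$$
\frac1T\,\mathbb E\langle p_0-p_T,x_0-x^*\rangle\le\frac W8+\frac{32\,\mathbb E\|x_0-x^*\|^2}{\eta T^2}.
$$

Let $\bar u=\frac1T\sum_{t=0}^{T-1}u_t$. Since $u_0\le W$, $u_T\ge0$ and $T\ge8$, we have $\bar u\le W/8+\frac1T\sum_{t=1}^Tu_t$. Thus

$$
\bar u\le\frac W2+256(W-\bar u)+\frac{32\big(\|y-x^*\|^2+\eta^2A^2\big)}{\eta T^2}.
$$

Solving for $\bar u$ gives

$$
\bar u\le\Big(1-\frac1{514}\Big)W+\frac{\|y-x^*\|^2}{8\eta T^2}+\eta A^2 .
$$

Finally, $\mathbb E\,F(y^+)-F^*\le\bar u$, because $U$ is convex and $U(x)\ge F(\Pi(x))-F^*$. ∎

## 5 Application to User-Level Convex Optimization

We now run Algorithm 2 repeatedly, computing its long sums with Algorithm 1. Let $\varepsilon\in(0,1]$, $\delta\in(0,1)$ and $n\ge2$. By discarding at most half of each user's samples, we may assume that $m$ is a power of two. Set

$$
\Lambda=\lceil4\log(2nm)\rceil,\qquad Q=\lceil1028\log(nm)\rceil,\qquad K=\Big\lceil\frac{32}\varepsilon\Big(\Lambda+\log\frac2\delta\Big)\Big\rceil .
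$$

Let $N$ be the largest power of two that is at most $n/Q$, and set

$$
T=Nm=2^J,\qquad\sigma=\frac{900L\sqrt{Jm\Lambda\log(2/\delta)}}\varepsilon .
$$

Throughout this section we assume that $n\ge C\log(nm)\log(nm/\delta)/\varepsilon$, for an absolute constant $C$ large enough that $N\ge24K$.

> **Algorithm 3: User-level private convex optimization.**
>
> **Input:** A dataset $Z$, parameters $\varepsilon,\delta$, and a step size $\eta$.
>
> **Output:** A point $y\in\mathcal X$.
>
> Start from a fixed $y\in\mathcal X$. Run $Q$ phases as follows, each on a new group of $N$ users, and return the final $y$.
>
> 1. Split the times $0,\dots,T-1$ into $m$ rounds of length $N$. In each round, order the users by an independent uniformly random permutation. At its turn in round $j$, a user supplies its $j$th sample. This defines $z_0,\dots,z_{T-1}$.
> 2. Draw $\nu\sim\mathrm{Lap}(4/\varepsilon)$ and run Algorithm 2 from $y$, with one change. When it needs $G(B)$ for a *long* block $B$, meaning one of length $hN$ with $h\ge2$:
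>    - Let $S_i$ be the sum of $\gamma_s$ over the $h$ turns $s\in B$ of user $i$.
>    - Run Algorithm 1 on $S_1,\dots,S_N$ with $H=hL$, $R=3L\sqrt{h\Lambda}$ and $K$, obtaining $(\hat S_B,k_B)$.
>    - Draw $\nu_B\sim\mathrm{Lap}(8/\varepsilon)$. If $\min\{k_B,K+1\}+\nu_B\ge K/2+\nu$, abort the phase and leave $y$ unchanged.
>    - Otherwise use $\hat S_B$ in place of $\sum_{s\in B}\gamma_s$ in $G(B)$.
> 3. Replace $y$ by the output $y^+$.

Each sample is used for at most one subgradient evaluation. A phase has fewer than $m$ long blocks. Their per-user sums can be formed by adding the sums for their two halves, and each call to Algorithm 1 takes $O(Nd\log(nm))$ operations. This gives the running time stated in Section 1.2.

Call the Laplace noise of a phase *small* if $\nu$ and all the $\nu_B$ have absolute value less than $K/4$. By a union bound,

$$
\Pr[\text{the noise is not small}]\le m\,e^{-\varepsilon K/32}\le m\,e^{-\Lambda}\delta/2 .\tag{5}
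$$

When the noise is small, every test with $k_B=0$ passes and every test with $k_B>K$ aborts.

We first prove privacy.

**Theorem 5.1.** *For every $\eta>0$, Algorithm 3 is $(\varepsilon,\delta)$-user-level private.*

*Proof.* It suffices to consider one phase with a fixed starting point. Fix adjacent datasets $Z,Z'$. Condition on the permutations, the step lengths and $x_0$, all of which are independent of the data.

Let the *transcript* $\omega$ consist of the vectors $Y_B$ that are produced and the results of the tests. It determines the output and all the query points. Hence, for either dataset, it also determines the subgradients, the indices $k_B$ and the conditional mean of each $Y_B$.

Once $\omega$ is fixed, the subgradients computed from $Z$ and $Z'$ differ only at the turns of the changed user. So in each long block the two inputs to Algorithm 1 differ in at most one vector.

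The density of $\omega$ is the product of two factors. The first is the probability, over the Laplace noise, of the recorded test results for the indices determined by $\omega$. By Theorem 3.2(3) and Lemma 2.2, it changes by a factor of at most $e^{\varepsilon/2}$ between $Z$ and $Z'$.

The second factor is the product of the Gaussian densities of the $Y_B$. Let $d_B$ be the conditional mean of $Y_B$ under $Z$ minus that under $Z'$. It is zero unless $B$ is right, and it is determined before $\zeta_B$ is drawn. When the algorithm runs on $Z$, the log-ratio of the two Gaussian factors is $M+V/2$, where

$$
M=\sum_B\frac{\langle\zeta_B,d_B\rangle}\sigma,\qquad V=\sum_B\frac{\|d_B\|^2}{\sigma^2},
$$

and the sums run over the blocks in the transcript.

Call $\omega$ *safe* if every test that passed had $k_B\le K$ under $Z$. By (5), a run on $Z$ is safe except with probability $\delta/2$. For a safe transcript, we bound the change in the block sums one level at a time.

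- A block of length at most $N$ lies inside one round. The changed user therefore affects at most $m$ blocks of such a level, each by at most $2L$. The squared changes sum to at most $4L^2m$.
- There are $m/h$ blocks of length $hN$. By Theorem 3.2(2), each one that is used changes by at most $72L\sqrt{h\Lambda}$. The squared changes sum to at most $72^2L^2m\Lambda$.

There are $J$ levels below the top one, and $b_\ell\le2$. So a safe transcript has $V\le a^2$, where

$$
a=\frac{144L\sqrt{Jm\Lambda}}\sigma=\frac{0.16\,\varepsilon}{\sqrt{\log(2/\delta)}} .
$$

For every real $\lambda$, taking successive conditional expectations gives $\mathbb E\exp(\lambda M-\lambda^2V/2)=1$. Markov's inequality with $\lambda=\sqrt{2\log(2/\delta)}/a$ then shows that

$$
\Pr\big[V\le a^2\text{ and }M>a\sqrt{2\log(2/\delta)}\big]\le\delta/2 .
$$

Both $a\sqrt{2\log(2/\delta)}$ and $a^2/2$ are at most $\varepsilon/4$. Thus, except with probability $\delta$ under $Z$, we have $M+V/2\le\varepsilon/2$. In that case the density of $\omega$ under $Z$ is at most $e^\varepsilon$ times its density under $Z'$. This implies the inequality in Definition 2.1. ∎

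For accuracy, we show that the reweighting is almost never active on random data.

**Lemma 5.2.** *Suppose the samples are drawn independently from $P$. A phase of Algorithm 3 can be coupled with a run of Algorithm 2 on $T$ independent samples, from the same starting point, so that their outputs agree except with probability $1/(nm)$.*

*Proof.* Run the unmodified Algorithm 2 on the sequence $z_0,\dots,z_{T-1}$ of the phase, using the same Gaussian noise and step lengths. For every choice of the permutations, this sequence has distribution $P^T$. The permutations are therefore independent of the sequence, and hence of the subgradients $\gamma_0,\dots,\gamma_{T-1}$ of the unmodified run.

Condition on these subgradients. The turn of user $i$ in each round is still uniform, independently across rounds. For a block $B$ of length $hN$, the vector $S_i$ is thus a sum of $h$ independent vectors of norm at most $L$. Its expectation is $\frac1N\sum_{s\in B}\gamma_s$, which is the mean of $S_1,\dots,S_N$.

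Apply Lemma 2.3 and a union bound over the at most $T$ pairs $(B,i)$. Except with probability $Te^{-\Lambda}$, every $S_i$ in every long block is within $3L\sqrt{h\Lambda}$ of the mean.

Suppose this holds and the Laplace noise is small. By Theorem 3.2(1) and induction on time, the phase computes every sum exactly, passes every test, and follows the unmodified run. By (5), the total failure probability is at most $(T+m)e^{-\Lambda}\le1/(nm)$. ∎

**Theorem 5.3.** *Suppose the samples are drawn independently from $P$, and let*

$$
\alpha=\sqrt{\frac{\log(nm)}{nm}}+\frac{\log^3(nm)\sqrt{d\log(2/\delta)}}{\varepsilon n\sqrt m}.
$$

1. *With $\eta=D/(TA)$, the output of Algorithm 3 satisfies $\mathbb E\,F(y)-F^*=O(LD\alpha)$.*
2. *If $F$ is $\mu$-strongly convex on $\mathcal X$, then with $\eta=257/(\mu T^2)$ it satisfies $\mathbb E\,F(y)-F^*=O(L^2\alpha^2/\mu)$.*

*Proof.* We have $N=\Theta(n/\log(nm))$ and $J,\Lambda=O(\log(nm))$. Hence

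$$
\frac AT\le\frac L{\sqrt T}+\frac{J\sigma\sqrt d}T=O(L\alpha).
$$

Let $\Gamma=\max_{\mathcal X}F-F^*$. Let $y_j$ be the point after $j$ phases, and let $\Delta_j=\mathbb E\,F(y_j)-F^*$. The users of a phase are independent of its starting point, so Theorem 4.4 and Lemma 5.2 give

$$
\Delta_{j+1}\le\Big(1-\frac1{514}\Big)\Delta_j+13\eta A^2+\frac{\mathbb E\|y_j-x^*\|^2}{8\eta T^2}+\frac\Gamma{nm}.
$$

In case 1, $\Gamma\le LD$ and $\|y_j-x^*\|\le D$. The last three terms sum to at most $14DA/T+LD/(nm)=O(LD\alpha)$.

In case 2, every $x\in\mathcal X$ satisfies $\frac\mu2\|x-x^*\|^2\le F(x)-F^*\le L\|x-x^*\|$. This gives $\Gamma\le2L^2/\mu$, and it bounds the third term by $\Delta_j/1028$. The second and fourth terms are $O(L^2\alpha^2/\mu)$.

In both cases $\Delta_{j+1}\le(1-1/1028)\Delta_j+\beta$, where $\beta$ is of the claimed order. Since $\Delta_0\le\Gamma$ and $Q\ge1028\log(nm)$, we conclude that $\Delta_Q\le\Gamma/(nm)+1028\beta$. ∎

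Theorems 1.1 and 1.2 follow from Theorems 5.1 and 5.3.
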